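\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\def\ka{\kappa}
\def\ep{\varepsilon}
\def\Ga{\Gamma}
\def\dd{\textup{d}}
\def\B{\mathrm B}
\def\cZ{\mathcal Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname*{Res}}

\begin{document}

\title[]{Ap\'ery-like operators, multiple integrals,
and Frobenius constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-th Frobenius constant of Ap\'ery's differential
operator is a rational linear combination of multiple zeta values of
weight $n$, as suggested by computations of Golyshev and Zagier. We obtain
analogous results, with multiple polylogarithms at roots of unity, for nine
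further non-hypergeometric operators, and we establish all the evaluations
conjectured by Roy and Vlasenko for Beauville's families of elliptic curves.
The proofs rest on expanding multiple integrals of Beukers' type with
respect to their exponent.
\end{abstract}

\maketitle

\section{Introduction}

The integers $\sum_k\binom nk^2\binom{n+k}k^2$ from Ap\'ery's work
\cite{Ap} on $\zeta(3)$ have a generating function $\phi_0(t)$ which is
annihilated by
\begin{equation}\label{eq:apery}
L=\theta^3-t(2\theta+1)(17\theta^2+17\theta+5)+t^2(\theta+1)^3,
\qquad \theta=t\frac{\dd}{\dd t}.
\end{equation}
The method of Frobenius produces a series
$\Phi(s,t)=t^s(1+O(t))=\sum_{n\ge0}\phi_n(t)s^n$ with $L\Phi=s^3t^s$.
For each $n$ there is a unique number $\ka_n$ such that
$\phi_n-\ka_n\phi_0$ is holomorphic at the first positive singularity
$17-12\sqrt2$ of $L$. These {\it Frobenius constants} were introduced by
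Golyshev and Zagier \cite{GZ} in their proof of the gamma conjecture for
Fano threefolds of Picard rank one, which involves the values
$$\ka_0=1,\qquad\ka_1=0,\qquad\ka_2=-2\zeta(2),\qquad
\ka_3=\tfrac{17}6\zeta(3).$$
For $n\ge3$ the function $\phi_n$ is not a solution of $L$, and nothing in
the definition suggests that the pattern should continue. Nevertheless,
Golyshev and Zagier found numerically that $\ka_4,\dots,\ka_{10}$ are
polynomials in zeta values, and that $\ka_{11}$ involves the multiple zeta
value $\zeta(3,5,3)$, always in the expected weight. Broadhurst extended
these experiments, see \cite{BV}.

Roy and Vlasenko \cite{RV} looked for the same phenomenon among Zagier's
operators \cite{Za}
\begin{equation}\label{eq:zagier}
L=\theta^2-t\bigl(a\theta(\theta+1)+\lambda\bigr)+bt^2(\theta+1)^2,
\end{equation}
which are the Picard--Fuchs operators of Beauville's stable families of
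elliptic curves. The following table shows their findings in the five
non-hypergeometric cases which they treat. Here $\ka_0=1$ and $\ka_1=0$, and
an asterisk marks a constant that they could not identify.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|cccc}
&(a,b,\lambda)&\ka_2&\ka_3&\ka_4&\ka_5\\ \hline
\mathbf A&(7,-8,2)&-\frac{\pi^2}6&\zeta(3)&\frac{\pi^4}{80}&
-\frac7{16}\zeta(5)-\frac5{16}\pi^2\zeta(3)\\
\mathbf C&(10,9,3)&-\frac{\pi^2}6&\frac23\zeta(3)&*&*\\
\mathbf D&(11,-1,3)&-\frac{7\pi^2}{30}&2\zeta(3)&\frac{\pi^4}{180}&
\zeta(5)-\frac12\pi^2\zeta(3)\\
\mathbf E&(12,32,4)&-\frac{\pi^2}{12}&-\frac54\zeta(3)&*&*\\
\mathbf F&(17,72,6)&0&-\frac{11}3\zeta(3)&*&*
\end{array}
\end{equation}
Part (i) of the next statement is the pattern suggested by the computations
reported in \cite{BV,GZ}. Part (ii) is conjectured in \cite{RV}.

\begin{conj}\label{conj}\leavevmode\newline
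{\em(i)} For the operator \eqref{eq:apery} and every $n$, the constant
$\ka_n$ is a $\Q$-linear combination of multiple zeta values of
weight $n$.\newline
{\em(ii)} The values of $\ka_3$, $\ka_4$ and $\ka_5$ in \eqref{eq:table}
are correct.
\end{conj}

Bloch and Vlasenko \cite{BV} showed that Frobenius constants are Taylor
coefficients of a Mellin transform. They deduced that, for a Picard--Fuchs
operator, they lie in the algebra of periods with $2\pi i$ inverted, and they
evaluated them for hypergeometric operators. Kerr \cite{Ke} developed the
Hodge theory of these numbers. Roy and Vlasenko expressed the constants of
\eqref{eq:zagier} as iterated integrals of modular forms, and in this way
they proved the values of $\ka_0,\ka_1,\ka_2$.

We prove both parts of Conjecture~\ref{conj}. For Ap\'ery's operator we give
a series for $\sum_n\ka_ns^n$ from which the multiple zeta values can be read
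off. In the five cases of \eqref{eq:table}, and for four more operators of
order three, we show that every $\ka_n$ is a combination of multiple
polylogarithms of weight $n$ at roots of unity. We also find the three
missing values of $\ka_4$, which involve squares of Dirichlet $L$-values.

The results are stated in the next section. Section~\ref{sec:mellin}
contains the Mellin transform and a reflection formula for it. In
Section~\ref{sec:int} we identify this transform with a double or triple
integral which resembles those of Beukers \cite{Be}, except that its exponent
is a continuous variable. Section~\ref{sec:exp} describes the expansion of
that integral in the exponent. The theorems are deduced in
Section~\ref{sec:proofs}.

\section{The Frobenius constants of ten operators}\label{sec:results}

All our operators have the form
\begin{equation}\label{eq:L}
L=\theta^r-tP(\theta)+t^2Q(\theta+1),\qquad r\in\{2,3\},
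\end{equation}
where $P$ and $Q$ are real polynomials of degree $r$ satisfying
\begin{equation}\label{eq:sym}
P(-1-x)=(-1)^rP(x),\qquad Q(-x)=(-1)^rQ(x).
\end{equation}
We write $\Phi(s,t)=\sum_n\phi_n(t)s^n$ for the solution of $L\Phi=s^rt^s$
in $t^s(1+t\,\mathbb C[[t]])$, and we put $\phi_0(t)=\sum_nu_nt^n$.

In each case the radius of convergence $c$ of $\phi_0$ is a simple zero of
the leading coefficient of $L$, and the other zero has larger modulus. The
local exponents at $c$ are $0,0$ if $r=2$, and $0,\frac12,1$ if $r=3$. The
solutions which are holomorphic at $c$ form a hyperplane not containing
$\phi_0$. As above, $\ka_n$ is the real number for which $\phi_n-\ka_n\phi_0$,
continued along $(0,c)$, is holomorphic at $c$, and we set
$\ka(s)=\sum_n\ka_ns^n$.

Let $\cZ_n(N)$ denote the $\Q$-vector space spanned by the numbers
$$(2\pi i)^j\sum_{n_1>\dots>n_m\ge1}
\frac{\eta_1^{n_1}\cdots\eta_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}},
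\qquad j+k_1+\dots+k_m=n,$$
where $j,m\ge0$, the $k_i$ are positive integers, the $\eta_i$ are $N$-th
roots of unity, and $(k_1,\eta_1)\ne(1,1)$. We have
$\cZ_m(N)\cZ_n(N)\subseteq\cZ_{m+n}(N)$. For $N=1$ the sum is the multiple
zeta value $\zeta(k_1,\dots,k_m)$, and the real elements of $\cZ_n(1)$ are
exactly the $\Q$-linear combinations of multiple zeta values of weight $n$.

\begin{Theorem}\label{thm:apery}
For $k\ge1$, let
$$\Pi_k=\prod_{j\ge k}\left(1-\frac{s^2}{(j+s)^2}\right)^2,\qquad
\Delta_k=-\sum_{j\ge k}\frac{2s^2}{j(j+s)(j+2s)}.$$
Then, for Ap\'ery's operator \eqref{eq:apery} and $s$ near $0$, we have
\begin{equation}\label{eq:main}
\ka(s)=\Pi_1\left(1+\frac{2s}3\Delta_1\right)
+\frac{s^3}6\sum_{k\ge1}\frac{\Pi_k\,(1+k\Delta_k)}{k^3}.
\end{equation}
In particular, $6\ka_n$ is an integer linear combination of multiple zeta
values of weight $n$. If $n$ is even, then $\ka_n$ is a $\Q$-linear
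combination of $\pi^n$ and of products of multiple zeta values of smaller
weight. If $n\le10$, then $\ka_n\in\Q[\zeta(2),\zeta(3),\dots]$.
\end{Theorem}

\begin{Theorem}\label{thm:zagier}
{\em(i)} In the cases $\mathbf A,\mathbf C,\mathbf D,\mathbf E,\mathbf F$ we
have $\ka_n\in\cZ_n(N)$ for all $n$, with $N=2,6,1,4,12$, respectively.

{\em(ii)} All the values in \eqref{eq:table} are correct.

{\em(iii)} In the cases $\mathbf C,\mathbf E,\mathbf F$, the constant $\ka_4$
equals, respectively,
$$\frac{7\pi^4}{360}+\frac98L(2,\chi_{-3})^2,\qquad
\frac{43\pi^4}{1440}+4L(2,\chi_{-4})^2,\qquad
\frac{\pi^4}{30}+\frac{225}{16}L(2,\chi_{-3})^2.$$
\end{Theorem}

Each of the four sequences
\begin{equation}\label{eq:four}
\begin{gathered}
\sum_k\binom nk^4,\qquad
\sum_k\binom nk^2\binom{2k}k\binom{2n-2k}{n-k},\\
\sum_k\binom nk^2\binom{n+k}k\binom{2k}n,\qquad
\sum_k\binom nk^2\binom{2k}n^2
\end{gathered}
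\end{equation}
is the sequence $u_n$ of an operator of the above kind with $r=3$, see
\cite{ASZ,Co}.

\begin{Theorem}\label{thm:four}
For all $n$, we have $\ka_n\in\cZ_n(1)$ for the first sequence in
\eqref{eq:four}, and $\ka_n\in\cZ_n(2)$ for the other three.
\end{Theorem}

\begin{Remark}
Formula \eqref{eq:main} turns each numerical evaluation in \cite{GZ} into a
linear relation between multiple zeta values of one weight. We carry out the
reduction to single zeta values only up to weight $5$. The bound $10$ was
connected by Golyshev and Zagier with the dimension of an orthogonal
Grassmannian; here it comes from a reflection formula. We do not claim that
our values of $N$ are the smallest possible.
\end{Remark}

\section{A Mellin transform and its reflection formula}\label{sec:mellin}

Up to a constant factor, $L$ has a unique non-zero solution $\delta$ on
$(0,c)$ which is $(c-t)^{r/2-1}$ times a function holomorphic at $c$. We put
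$$g(s)=\int_0^ct^{s-1}\delta(t)\,\dd t\qquad(\Re s>0).$$
Part (i) of the next proposition is a case of \cite[Theorem~30]{BV}. We
include the short proof.

\begin{Proposition}\label{prop:mellin}
{\em(i)} The solution $\delta$ can be normalized so that $\ka(s)=s^rg(s)$.
Moreover,
\begin{equation}\label{eq:rec}
s^rg(s)-P(s)g(s+1)+Q(s+1)g(s+2)=0,
\end{equation}
and this continues $g$ meromorphically to $\mathbb C$.

{\em(ii)} With this normalization, assume that $Q(x)=bx^r$, and let
$h(s)=s^rg(1+s)$. Then there is a constant $\beta$ such that
\begin{equation}\label{eq:refl}
\ka(s)\ka(-s)-b\,h(s)h(-s)
=(\pi s)^r(\cot\pi s)^{r-2}\left(\frac1{\sin^2\pi s}+\beta\right).
\end{equation}
\end{Proposition}

\begin{proof}
(i) By \eqref{eq:sym}, the adjoint of $L$ with respect to $\dd t/t$ is
$(-1)^rL$. Hence there is a bilinear form $\langle F_1,F_2\rangle$ in the
$\theta^iF_1$ and $\theta^jF_2$, with coefficients in $\R[t]$, such that
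$$F_1\,LF_2-(-1)^rF_2\,LF_1=\theta\langle F_1,F_2\rangle.$$
In particular, $\langle\delta,\phi_0\rangle$ is constant.

If $F$ is holomorphic at $c$, then $\langle\delta,F\rangle\to0$ as $t\to c$.
For $r=2$ this is because the form contains the leading coefficient of $L$ as
a factor. For $r=3$ it is because $\langle\delta,F\rangle$ is $(c-t)^{1/2}$
times a meromorphic function and has a bounded derivative. It follows that
$\langle\delta,\phi_n\rangle\to\ka_n\langle\delta,\phi_0\rangle$ as $t\to c$.
Since $\theta\langle\delta,\Phi\rangle=s^rt^s\delta$, we obtain
$$\ka(s)\langle\delta,\phi_0\rangle=\langle\delta,\Phi\rangle(t_0)
+s^r\int_{t_0}^ct^{s-1}\delta(t)\,\dd t$$
for $0<t_0<c$ and $|s|<1$. The functions $\theta^j\delta$ grow at most like
powers of $\log t$ at $0$. For $\Re s>0$ we may therefore let $t_0\to0$, and
the right-hand side becomes $s^rg(s)$. As $g\ne0$, we can arrange that
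$\langle\delta,\phi_0\rangle=1$. Finally, \eqref{eq:rec} results from
integrating $\delta\,Lt^s=\theta\langle\delta,t^s\rangle$ against $\dd t/t$
over $(0,c)$.

(ii) Replacing $s$ by $-1-s$ in \eqref{eq:rec} gives
$$(s+1)^rg(-1-s)-P(s)g(-s)+bs^rg(1-s)=0.$$
On eliminating $P(s)$ between this relation and \eqref{eq:rec}, we find that
$$T(s)=s^r\bigl(g(s)g(-s)-b\,g(1+s)g(1-s)\bigr)$$
has period $1$. In the strip $|\Re s|\le\frac12$ the functions $g(1\pm s)$
and $g(2\pm s)$ are bounded. By \eqref{eq:rec}, the only pole of $T$ in the
strip is at $0$, it has order $r$, and $T(s)=O(|s|^r)$ for $|s|\ge1$.
Consequently $T$ is a polynomial of degree $r$ in $\cot\pi s$. The left-hand
side of \eqref{eq:refl} is $(-s)^rT(s)$, which is even and equals $1$ at
$s=0$. This forces the stated form.
\end{proof}

\section{Multiple integrals for $g(s)$}\label{sec:int}

To each operator we attach two functions $p$ and $q$ of $r-1$ positive
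variables. Except in the cases $\mathbf E$ and $\mathbf F$, they are built
from the following pairs. Here CT denotes the constant term and $\B$ the
beta function.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|c|c}
&p&q&\operatorname{CT}(p^{n-k}q^k)&\int_0^\infty p^{z-s}q^{-z}\,\dd x/x\\
\hline
1&1+x&1+1/x&\binom nk&\B(z,s-z)\\
2&1&(1+x)^2/x&\binom{2k}k&\B(z,z)\\
3&(1+x)^2/x&1&\binom{2n-2k}{n-k}&\B(s-z,s-z)\\
4&(1+x)/x&(1+x)^2/x&\binom{n+k}k&\B(z,s)\\
5&1/x&(1+x)^2/x&\binom{2k}n&\B(s,2z-s)
\end{array}
$$
For $\mathbf A$, $\mathbf C$, $\mathbf D$ we take rows $1$, $2$, $4$,
respectively. For the operators of order three we multiply the functions of
two rows, taken in two independent variables. We use rows $(4,4)$ for
Ap\'ery's operator, and rows $(1,1)$, $(2,3)$, $(4,5)$, $(5,5)$ for the
sequences \eqref{eq:four}.

For the two remaining cases, we write $x=e^\tau$ and
$$\ell_\alpha(\tau)=\log\left(2\cosh\frac{\tau+i\alpha}2\right)
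\qquad(|\alpha|<\pi),$$
and we take $q=\overline p$, where
\begin{equation}\label{eq:EF}
\log p=2\ell_{\pi/2}\quad\text{for }\mathbf E,\qquad
\log p=4\ell_{\pi/3}-2\ell_0\quad\text{for }\mathbf F.
\end{equation}
In all ten cases, with $\tau$ standing for the logarithms of the $r-1$
variables, we define
\begin{equation}\label{eq:I}
I(s)=\int_{\R^{r-1}}\int_\R
\bigl(p+q+2\sqrt{pq}\,\cosh\eta\bigr)^{-s}\,\dd\eta\,\dd\tau.
\end{equation}

\begin{Proposition}\label{prop:int}
{\em(i)} For $s>0$, the function $I(s)$ is a non-zero constant multiple
of $g(s)$.

{\em(ii)} Except in the cases $\mathbf E$ and $\mathbf F$, we have
\begin{equation}\label{eq:barnes}
I(s)=\frac1{2\pi i}\int_{\Re z=3s/4}\B(z,s-z)^2\,K(z,s)\,\dd z,
\end{equation}
where $K(z,s)$ is the product of the $r-1$ relevant entries in the last
column of the table.
\end{Proposition}

The proof uses the following lemma.

\begin{Lemma}\label{lem:CT}
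Let $w$ be a Laurent polynomial in $r$ variables with non-negative
coefficients and positive constant term, such that the origin is interior to
its Newton polytope. If $\operatorname{CT}(w^n)=u_n$ for all $n$, then
$\int_{\R^r}w(e^\tau)^{-s}\,\dd\tau$ is a constant multiple of $g(s)$.
\end{Lemma}

\begin{proof}
The function $W(\tau)=w(e^\tau)$ grows exponentially and has a positive
definite Hessian. It thus has a single critical point $\tau_0$, where it
attains its minimum, say $1/c'$. The integral can be written as
$\int_0^{c'}t^{s-1}\omega(t)\,\dd t$, where $\omega$ is real-analytic on
$(0,c')$. By the Morse lemma, $\omega$ is $(c'-t)^{r/2-1}$ times a function
holomorphic at $c'$. As $s\to+\infty$, Laplace's method gives an asymptotic
expansion of the integral,
\begin{equation}\label{eq:formal}
(c')^ss^{-r/2}\sum_{j\ge0}\alpha_js^{-j},\qquad\alpha_0\ne0.
\end{equation}

On the other hand,
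$u_n=(2\pi)^{-r}\int_{[-\pi,\pi]^r}W(\tau_0+i\sigma)^n\,\dd\sigma$. The
modulus of the integrand is maximal only at the finitely many $\sigma$ at
which all monomials of $w$ are positive, and these $\sigma$ are periods of
the integrand. The local integrand is obtained from the previous one by
substituting $-n$ for $s$ and $i\sigma$ for $\tau-\tau_0$. Hence, with the
same $\alpha_j$ and some $C\ne0$,
$$u_n\sim C(c')^{-n}n^{-r/2}\sum_{j\ge0}\alpha_j(-n)^{-j}.$$
In particular $c'=c$. By \eqref{eq:sym}, the recurrence
$(n+1)^ru_{n+1}-P(n)u_n+Q(n)u_{n-1}=0$ turns into \eqref{eq:rec} under
$n=-s-1$. Thus \eqref{eq:formal} is a formal solution of \eqref{eq:rec}.

By Watson's lemma, $g(s)$ has an expansion of the same shape, which is a
formal solution as well. The left-hand side of \eqref{eq:rec} sends
$c^ss^{-\nu}$ to $c^ss^{r-1-\nu}(\chi(\nu)+O(1/s))$, where $\chi$ is a
polynomial of degree exactly $1$ because $c$ is a simple zero. Necessarily
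$\chi(r/2)=0$, so that $\chi(r/2+j)\ne0$ for $j\ge1$. A formal solution
\eqref{eq:formal} is therefore determined by $\alpha_0$. By Watson's lemma
again, $\omega$ and $\delta$ have proportional expansions at $c$. Being
real-analytic, they are proportional on all of $(0,c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
(i) If $p$ and $q$ come from the table, then the substitution
$y=\sqrt{q/p}\,e^\eta$ turns the expression in parentheses in \eqref{eq:I}
into $w=(1+y)(p+q/y)$. The support of $p+q$ contains $1$, each of the $r-1$
variables, and their inverses, so $w$ satisfies the first hypotheses of
Lemma~\ref{lem:CT}. Furthermore,
$$\operatorname{CT}(w^n)=\sum_k\binom nk^2\operatorname{CT}(p^{n-k}q^k),$$
and this is the standard binomial sum for $u_n$ (see \cite{Za} for
$\mathbf A$, $\mathbf C$, $\mathbf D$). In case $\mathbf E$ we have
$p=2+2i\sinh\tau$, so that $w=4+(x+1/x)(y+1/y)$ with $y=e^\eta$. Here
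$\operatorname{CT}(w^n)=\sum_k4^{n-2k}\binom n{2k}\binom{2k}k^2$, which is
again $u_n$ by \cite{Za}. The lemma settles these nine cases.

We reduce case $\mathbf F$ to case $\mathbf C$. For $r=2$, let
$W_\pm=p+q\pm2\sqrt{pq}$. Replacing the variable $\eta$ by the reciprocal $t$
of the expression in parentheses in \eqref{eq:I}, we get
$I(s)=\int_0^\infty t^{s-1}\omega(t)\,\dd t$ with
$$\omega(t)=2\int_{tW_+<1}\frac{\dd\tau}{\sqrt{(1-tW_+)(1-tW_-)}}.$$
In case $\mathbf C$, the substitution $X=4\cosh^2(\tau/2)$ shows that
$Y(v)=\omega(1/v)/v$ is, up to a constant, a period of
\begin{equation}\label{eq:formC}
\frac{\dd X}{\sqrt{X(X-4)\bigl((v-1-X)^2-4X\bigr)}}.
\end{equation}
We have already seen that $\omega$ is a multiple of $\delta$. Therefore
\begin{equation}\label{eq:heun}
\bigl(v(v-1)(v-9)Y'\bigr)'+(v-3)Y=0.
\end{equation}
Since $g$ has a double pole at $0$, the function $Y$ has a logarithmic
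singularity at infinity, and its continuations span all solutions of
\eqref{eq:heun}. The periods of \eqref{eq:formC} span a space of dimension at
most $2$, so all of them satisfy \eqref{eq:heun}.

In case $\mathbf F$ we have
$\sqrt p=(2+\cosh\tau+i\sqrt3\sinh\tau)/(2\cosh(\tau/2))$. With
$S=\sinh^2(\tau/2)$, this gives $W_+=(2S+3)^2/(S+1)\ge9$ and $W_-=-12S$. Hence
$\omega(t)=0$ for $t>\frac19$, while for $0<t<\frac19$ it is four times the
integral of
\begin{equation}\label{eq:formF}
\frac{\dd S}{\sqrt{S(1+12tS)\bigl(1+S-t(2S+3)^2\bigr)}}
\end{equation}
from $0$ to the positive root of the last factor. Now put $v=9-72t$ and
$X=4+48tS$. Then
$$(v-1-X)^2-4X=-576\,t\,\bigl(1+S-t(2S+3)^2\bigr),$$
and \eqref{eq:formC} becomes \eqref{eq:formF} divided by $\sqrt{-48}$. At the
same time \eqref{eq:heun} becomes
$$\frac{\dd}{\dd t}\left(t(1-17t+72t^2)\frac{\dd Y}{\dd t}\right)
+(72t-6)Y=0,$$
which is the equation $LY=0$ of case $\mathbf F$. Thus $L\omega=0$. As
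$t\to c=\frac19$, the two endpoints merge while the other two roots stay
away from them, so $\omega$ remains bounded. It is therefore a multiple
of $\delta$.

(ii) The Mellin--Barnes form of the binomial theorem reads
$$(p+q/y)^{-s}=\frac1{2\pi i}\int_{\Re z=3s/4}
\B(z,s-z)\,p^{z-s}q^{-z}y^z\,\dd z.$$
We multiply by $(1+y)^{-s}$ and integrate over $y$ and the other variables.
The resulting multiple integral converges absolutely, and we obtain
\eqref{eq:barnes}.
\end{proof}

\begin{Remark}
Constant term formulas for all these sequences are given in \cite{Go}.
Integrals over the positive orthant, as in Lemma~\ref{lem:CT}, are familiar
from mirror symmetry, see \cite{GI,Ke}. For Ap\'ery's operator and a positive
integer $s$, the right-hand side of \eqref{eq:barnes} is Nesterenko's form
\cite{Ne} of Beukers' triple integral.
\end{Remark}

\section{The expansion of $I(s)$ at $s=0$}\label{sec:exp}

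From now on, $N$ is the integer attached to the operator in
Theorems~\ref{thm:zagier} and~\ref{thm:four}, and $N=1$ for Ap\'ery's
operator.

\begin{Proposition}\label{prop:pure}
For each of the ten operators, the coefficient of $s^n$ in $s^rI(s)$ belongs
to $\cZ_n(N)$.
\end{Proposition}

We shall use the expansion
\begin{equation}\label{eq:beta}
\frac{xy}{x+y}\,\B(x,y)=\frac{\Ga(1+x)\,\Ga(1+y)}{\Ga(1+x+y)}
=\exp\sum_{m\ge2}\frac{(-1)^m\zeta(m)}m\bigl(x^m+y^m-(x+y)^m\bigr),
\end{equation}
whose coefficients of total degree $n$ lie in $\cZ_n(1)$. We denote its value
at $x=y=s$ by $G(s)$, so that
\begin{equation}\label{eq:G}
\log G(s)=-\zeta(2)s^2+2\zeta(3)s^3-\tfrac72\zeta(4)s^4+6\zeta(5)s^5+O(s^6).
\end{equation}
We also need the inner integral in \eqref{eq:I}.

\begin{Lemma}\label{lem:inner}
For $\xi>-2$ and $s>0$, we have
$\int_\R(\xi+2\cosh\eta)^{-s}\,\dd\eta=\B(s,s)f(\xi)$, where
$f(\xi)={}_2F_1\bigl(s,s;s+\frac12;\frac{2-\xi}4\bigr)$. This function
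satisfies
\begin{equation}\label{eq:f}
(\xi^2-4)f''+(2s+1)\xi f'+s^2f=0.
\end{equation}
\end{Lemma}

\begin{proof}
The operator in \eqref{eq:f} sends the integrand to the $\eta$-derivative of
$-2s\sinh\eta\,(\xi+2\cosh\eta)^{-s-1}$, so it annihilates the integral. In
the variable $(2-\xi)/4$, equation \eqref{eq:f} is the hypergeometric
equation of $f$. The integral is holomorphic at $\xi=2$, where it equals
$\B(s,s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
(a) We first treat $\mathbf A$, $\mathbf D$ and the operators of order three.
Let $0<s<\frac12$. To the right of the contour, the integrand of
\eqref{eq:barnes} has poles only at $z=s+k$, $k\ge0$. On the lines
$\Re z=s+k+\frac12$, Stirling's formula and the reflection formula for $\Ga$
give
\begin{gather*}
\B(z,s-z)=O\bigl(|z|^{s-1}e^{-\pi|\Im z|}\bigr),\qquad
\B(z,z)\,\B(s-z,s-z)=O(|z|^{-1}),\\
\B(z,s)=O(|z|^{-s}),\qquad \B(s,2z-s)=O(|z|^{-s}).
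\end{gather*}
Consequently,
\begin{equation}\label{eq:res}
I(s)=-\sum_{k\ge0}\Res_{z=s+k}\B(z,s-z)^2K(z,s).
\end{equation}
For Ap\'ery's operator the same estimates give \eqref{eq:res} for all $s>0$.

Put $z=s+k+\ep$. For $k=0$, the integrand is a product of $r+1$ beta
functions whose arguments are linear forms in $s$ and $\ep$. By
\eqref{eq:beta}, the coefficient of $s^n$ in $s^r$ times the residue lies in
$\cZ_n(1)$.

For $k\ge1$ we apply, with $m=k$ or $m=2k$, the formulas
$$\Ga(m+x)=(m-1)!\,\Ga(1+x)\prod_{j<m}\Bigl(1+\frac xj\Bigr),\qquad
\Ga(-m-x)=\frac{(-1)^{m+1}\,\Ga(1-x)}{m!\,x\prod_{j\le m}(1+x/j)}.$$
They yield
\begin{gather*}
\B(z,s-z)=\frac{(-1)^{k+1}s}{\ep k}\,U,\qquad
\B(z,z)\,\B(s-z,s-z)=-\frac4{\ep k}\,U,\\
\B(z,s)=\frac Us,\qquad\B(s,2z-s)=\frac Us.
\end{gather*}
Here each $U$ is a product of series \eqref{eq:beta} and of factors
$\prod_j(1+x/j)^{\pm1}$, the arguments being integer linear forms in $s$ and
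$\ep$, and $j$ running from $1$ to one of $k-1$, $k$, $2k-1$, $2k$. The last
two bounds occur only in the second and fourth formulas. A coefficient of
total degree $d$ of $U$ is thus a polynomial of weight $d$ in zeta values and
in harmonic sums $\sum_jj^{-e}$ with these bounds.

The product of the prefactors is homogeneous of degree $-r-1$ in
$(s,\ep,k)$, and it contains a power $k^{-m}$ with $m\ge2$. Hence the
coefficient of $s^n$ in $s^r$ times the residue is $(\pm1)^kk^{-m}$ times
such a polynomial of weight $n-m$. The sign alternates only in case
$\mathbf A$. Since $U=O(k^{C(|s|+|\ep|)})$, the sum over $k$ converges
normally near $s=0$, and we may sum coefficientwise. Multiplying out the
harmonic sums, we obtain nested sums of weight $n$. They lie in $\cZ_n(1)$ if
there is neither an alternating sign nor a bound $2k-1$ or $2k$. Otherwise
they lie in $\cZ_n(2)$, because a restriction of an index $j$ to even values
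is expressed by the factor $(1+(-1)^j)/2$.

\medskip
(b) In the cases $\mathbf C$, $\mathbf E$, $\mathbf F$, we use a differential
system from which $s$ factors out, in the manner of Terasoma \cite{Te} and
Henn \cite{He}. Let $M=\sqrt{pq}$ and $\rho=p/M$. In a suitable coordinate $u$
on the $x$-line, we have
$$
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|ccc}
&u&M&\rho\\ \hline
\mathbf C&x&\dfrac{1+u}{\sqrt u}&\dfrac{\sqrt u}{1+u}\\
\mathbf E&x&\dfrac{1+u^2}u&\dfrac{1+iu}{u+i}\\
\mathbf F&\dfrac{e^{i\pi/3}x+1}{x+e^{i\pi/3}}&
\dfrac{9u^2}{(1+u)(1+u^3)}&u^2
\end{array}
$$
Let $\Sigma$ consist of $0$ and the $N$-th roots of unity. Then $x$, $M^2$,
$\rho^2$ and $\rho^2-1$ are rational functions of $u$ whose finite zeros and
poles lie in $\Sigma$.

We call the rational constants {\it pure of weight $0$}. A multivalued
function $F$ of $u$ is {\it pure of weight $n\ge1$} if
$\dd F=\sum_{\alpha\in\Sigma}F_\alpha\,\dd\log(u-\alpha)$ with $F_\alpha$
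pure of weight $n-1$, and if its regularized value at one point
$\alpha\in\Sigma$ lies in $\cZ_n(N)$. (Near $\alpha$, the function $F$ is a
polynomial in $\log(u-\alpha)$ up to $o(1)$, and the regularized value is the
constant term.) We use the standard fact that a regularized iterated integral
of $n$ forms $\dd\log(u-\alpha)$, $\alpha\in\Sigma$, along any path between
two points of $\Sigma$, belongs to $\cZ_n(N)$, see \cite[\S5]{DG}. It implies
that a pure function of weight $n$ has, at {\it every} $\alpha\in\Sigma$, an
expansion
\begin{equation}\label{eq:pureexp}
\sum_je_j\log^j(u-\alpha)+o(1),\qquad e_j\in\cZ_{n-j}(N),
\end{equation}
and that products of pure functions are pure, the weights being added. The
functions $\log x$ and $\log M$ are pure of weight $1$; in case $\mathbf F$
this uses $\log3\in\cZ_1(3)$.

We evaluate the function $f$ of Lemma~\ref{lem:inner} at
$\xi=(p+q)/M=\rho+1/\rho$, and we set $f^*=s^{-1}\rho\,\dd f/\dd\rho$. Both
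functions are holomorphic at $s=0$, where $(f,f^*)=(1,0)$. Equation
\eqref{eq:f} is equivalent to
\begin{equation}\label{eq:system}
\dd f=sf^*\,\dd\log\rho,\qquad
\dd f^*=-sf\,\dd\log\rho-2sf^*\,\dd\log(\rho-1/\rho).
\end{equation}
For all $s$ we have $(f,f^*)=(1,0)$ at a point of $\Sigma$ where $\rho=1$.
This point is $u=1$ for $\mathbf E$ and $\mathbf F$. For $\mathbf C$ it is
$u=e^{2\pi i/3}$, reached from $u=1$ along the unit circle, on which
$\xi\ge2$. By induction on $n$, the coefficients of $s^n$ in $f$ and $f^*$
are pure of weight $n$. The same is then true of the vector
$V=M^{-s}(f,f^*)^T$.

By \eqref{eq:system}, near $x=0$ we have $x\,\dd V/\dd x=s(R+O(x))V$. The
matrix $R$ is the identity for $\mathbf E$ and $\mathbf F$, and it is
$\frac12\left(\begin{smallmatrix}1&1\\-1&3\end{smallmatrix}\right)$ for
$\mathbf C$; its only eigenvalue is $1$. Hence $V=(1+O(x))x^{sR}V^0(s)$,
uniformly for small $|s|$, with $V^0$ holomorphic at $0$. For small $s>0$ it
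follows that
\begin{equation}\label{eq:split}
s\int_0^1V\,\frac{\dd x}x
=R^{-1}V^0(s)+s\int_0^1\bigl(V-x^{sR}V^0(s)\bigr)\frac{\dd x}x.
\end{equation}
As $x\to0$, the coefficients of $s^n$ in $V$ and in $s\int_x^1V\,\dd x/x$ are
polynomials in $\log x$ up to $o(1)$. Their constant terms are the
coefficients of $s^n$ in $V^0(s)$ and in the last term of \eqref{eq:split},
respectively. Both functions are pure of weight $n$, since $x=1$ corresponds
to $u=1\in\Sigma$. By \eqref{eq:pureexp}, applied to them and to $\log x$,
the coefficient of $s^n$ in \eqref{eq:split} has its entries in $\cZ_n(N)$.

Finally, $M$ and $\xi$ are invariant under $x\mapsto1/x$, so
Lemma~\ref{lem:inner} gives
\begin{equation}\label{eq:If}
s^2I(s)=2sG(s)\int_\R M^{-s}f\,\dd\tau
=4sG(s)\int_0^1M^{-s}f\,\frac{\dd x}x.
\end{equation}
The assertion follows from the first component of \eqref{eq:split}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:apery}--\ref{thm:four}}
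\label{sec:proofs}

By Propositions~\ref{prop:mellin} and~\ref{prop:int}, we have
$s^rI(s)=C\ka(s)$ with $C\ne0$. Proposition~\ref{prop:pure} with $n=0$ shows
that $C$ is rational, and then that $\ka_n\in\cZ_n(N)$ for all $n$. This
proves Theorem~\ref{thm:zagier}(i) and Theorem~\ref{thm:four}. For the
explicit formulas we write $\psi=\Ga'/\Ga$ and
$$H(s)=\psi(1+s)-\psi(1)=\zeta(2)s-\zeta(3)s^2+\zeta(4)s^3-\cdots.$$

\begin{proof}[Proof of Theorem~\ref{thm:apery}]
The integrand in \eqref{eq:barnes} is $\Ga(z)^4\Ga(s-z)^2/\Ga(s+z)^2$, and
\eqref{eq:res} becomes
\begin{equation}\label{eq:aperysum}
I(s)=2\sum_{k\ge0}\frac{\Ga(k+s)^4}{k!^2\,\Ga(k+2s)^2}
\bigl(\psi(k+1)-2\psi(k+s)+\psi(k+2s)\bigr).
\end{equation}
For $k\ge1$ we have
$$\Pi_k=\frac{\Ga(k+s)^4}{\Ga(k)^2\,\Ga(k+2s)^2},\qquad
\Delta_k=\psi(k)-2\psi(k+s)+\psi(k+2s).$$
The term $k=0$ contributes $12s^{-3}\Pi_1(1+\frac{2s}3\Delta_1)$ to $I(s)$.
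Thus $C=12$, and \eqref{eq:main} follows. Replacing $s$ by $s+1$ and $k$ by
$k-1$ in \eqref{eq:aperysum}, we also obtain
\begin{equation}\label{eq:h}
h(s)=\frac{s^3}6\sum_{k\ge1}
\frac{\Pi_k\,\bigl(1+(k+2s)\Delta_k\bigr)}{(k+2s)^3}.
\end{equation}
Each factor of $\Pi_k$ and each term of $s\Delta_k$ is a power series in
$s/j$ with integer coefficients and no linear term. Expanding, we see that
the coefficients of $s^n$ in $6\ka(s)$ and $6h(s)$ are integer combinations
of values $\zeta(k_1,\dots,k_m)$ of weight $n$, with all $k_i\ge2$. For
instance, $\Pi_1=G(s)^2$ and the sum in \eqref{eq:main} is
$\Pi_1(\zeta(3)-2\zeta(5)s^2+O(s^3))$, whence
$$\log\ka(s)=-2\zeta(2)s^2+\tfrac{17}6\zeta(3)s^3-3\zeta(4)s^4
+\tfrac73\zeta(5)s^5+O(s^6).$$

Now use \eqref{eq:refl} with $b=1$. The coefficient of $s^2$ gives
$\beta=-\frac23$. Writing $h(s)=\sum_{j\ge3}h_js^j$, we get, for even $n>0$,
$$2\ka_n+\sum_{j=1}^{n-1}(-1)^j\ka_j\ka_{n-j}
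-\sum_{j=3}^{n-3}(-1)^jh_jh_{n-j}\in\Q\,\pi^n.$$
This is the assertion on even $n$. All multiple zeta values of weight at most
$7$, and of weight $9$, lie in $\Q[\zeta(2),\zeta(3),\dots]$, see \cite{MP}.
The last relation shows that $\ka_8$, and then $\ka_{10}$, lie there too.
\end{proof}

For the cases $\mathbf E$ and $\mathbf F$ we need one more integral. We put
$$\Lambda(\gamma)=\sum_{n\ge1}
\left(\frac{2\cos n\gamma}{n^3}+\frac{\gamma\sin n\gamma}{n^2}\right)
\qquad(|\gamma|<2\pi).$$
This is the even function with $\Lambda(0)=2\zeta(3)$ and
$\Lambda''(\gamma)=-\frac\gamma2\cot\frac\gamma2$.

\begin{Lemma}\label{lem:Lambda}
For real $\alpha,\alpha'$ of modulus less than $\pi$, we have
$$\int_\R\Bigl(\ell_\alpha\ell_{\alpha'}
-\tfrac14(\tau+i\alpha)(\tau+i\alpha')\Bigr)\dd\tau
=\Lambda(\alpha-\alpha').$$
\end{Lemma}

\begin{proof}
The integrand decays exponentially. By a shift of the contour, the integral
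is an even function of $\gamma=\alpha-\alpha'$ alone. Its mixed derivative
with respect to $\alpha$ and $\alpha'$ is
$$\frac12\int_\R\frac{\cos(\gamma/2)\,\dd\tau}{\cosh\tau+\cos(\gamma/2)}
=\frac\gamma2\cot\frac\gamma2.$$
At $\gamma=0$ it equals
$2\int_0^1\bigl(\log^2(1+x)-\log x\log(1+x)\bigr)\dd x/x
=2\bigl(\frac14+\frac34\bigr)\zeta(3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zagier}, parts {\em(ii)} and
{\em(iii)}]
The values of $\ka_1$ and $\ka_2$ are proved in \cite{RV}. We take the
remaining entries of \eqref{eq:table} row by row.

\smallskip
{\it Case $\mathbf A$.} The integrand of \eqref{eq:barnes} is
$\B(z,s-z)^3$. We move the contour to $\Re z=-\frac12$. The residue at $z=0$
is
$$\frac6{s^2}-\frac{9H(s)}s+\frac92H(s)^2
+\frac32\bigl(\zeta(2)+H'(s)\bigr),$$
and the new integral is $Js^3+O(s^4)$, where
$$J=-\frac1{2\pi i}\int_{\Re z=1/2}\frac{\pi^3\,\dd z}{z^3\sin^3\pi z}
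=\sum_{k\ge1}(-1)^k\left(\frac6{k^5}+\frac{\pi^2}{2k^3}\right)
=-\frac{45}8\zeta(5)-\frac38\pi^2\zeta(3).$$
Hence $C=6$ and
$$\ka(s)=1-\zeta(2)s^2+\zeta(3)s^3+\frac{\pi^4}{80}s^4
+\left(\frac12\zeta(5)-\frac32\zeta(2)\zeta(3)+\frac J6\right)s^5+O(s^6),$$
in agreement with the table.

\smallskip
{\it Case $\mathbf C$.} We move the contour to $\Re z=\frac12$, across the
double pole at $z=s$. The new integral is $O(s^2)$. We find $C=6$ and
$$\ka(s)=G(s)\left(1+\frac{2s}3\bigl(H(2s)-2H(s)\bigr)\right)+O(s^4),$$
so that $\ka_3=(2-\frac43)\zeta(3)=\frac23\zeta(3)$.

\smallskip
{\it Case $\mathbf D$.} Formula \eqref{eq:res} gives $C=5$ and
$$\ka(s)=G(s)\left(1+\frac{2s}5\bigl(H(2s)-3H(s)\bigr)
+\frac{s^3}5D(s)\right),$$
where
$$D(s)=\sum_{k\ge1}\frac1{k^2}
\left(\frac2k+2\psi(k)-3\psi(k+s)+\psi(k+2s)\right)
\prod_{j<k}\frac{(1+s/j)^3}{1+2s/j}.$$
Its expansion begins
\begin{multline*}
D(s)=2\zeta(3)+\bigl(2\zeta(3,1)-\zeta(2,2)-\zeta(4)\bigr)s\\
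+\bigl(\zeta(3,2)+2\zeta(3,1,1)-\zeta(2,2,1)-\zeta(4,1)-\zeta(5)\bigr)s^2
+O(s^3).
\end{multline*}
We insert the classical relations $\zeta(3,1)=\frac14\zeta(4)$,
$\zeta(2,2)=\frac34\zeta(4)$, $\zeta(2,2,1)=\zeta(3,2)$ and
$\zeta(3,1,1)=\zeta(4,1)=2\zeta(5)-\zeta(2)\zeta(3)$. The result is
$$\frac{\ka(s)}{G(s)}=1-\frac25\zeta(2)s^2+\frac74\zeta(4)s^4
-\left(5\zeta(5)+\frac15\zeta(2)\zeta(3)\right)s^5+O(s^6).$$
By \eqref{eq:G}, we obtain $\ka_3=2\zeta(3)$, $\ka_4=\frac12\zeta(4)$ and
$\ka_5=\zeta(5)-3\zeta(2)\zeta(3)$, as required.

\smallskip
{\it Cases $\mathbf E$ and $\mathbf F$.} Write \eqref{eq:EF} as
$\log p=\sum_jm_j\ell_{\alpha_j}=\log M+i\vartheta$, so that
$\xi=2\cos\vartheta$. As $\tau\to\pm\infty$, the differences $\log M-|\tau|$
and $\vartheta\mp\vartheta_0$ are exponentially small, where
$\vartheta_0=\frac12\sum_jm_j\alpha_j$. In terms of $\vartheta$, equation
\eqref{eq:f} reads $f_{\vartheta\vartheta}+2s\cot\vartheta\,f_\vartheta=s^2f$.
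Since $f$ is even in $\vartheta$ and equals $1$ at $\vartheta=0$, we have
$$f=1+\tfrac12\vartheta^2s^2
+\bigl(\tfrac12\Lambda(2\vartheta)-\zeta(3)\bigr)s^3+O(s^4).$$
Let $f_0$ be the value of $f$ at $\vartheta_0$. By \eqref{eq:If}, we have
$C=4$ and
$$\frac{\ka(s)}{G(s)}
=f_0+\frac s2\int_\R\bigl(M^{-s}f-e^{-s|\tau|}f_0\bigr)\,\dd\tau.$$
The right-hand side has no linear term in $s$. Its second summand contributes
to $s^3$ the amount
$$\frac14\int_\R\bigl(\log p\,\log q-\tau^2-\vartheta_0^2\bigr)\,\dd\tau,$$
because $\log^2M+\vartheta^2=\log p\,\log q$. Now
$\log q=\sum_jm_j\ell_{-\alpha_j}$ and $\sum_jm_j=2$, so
Lemma~\ref{lem:Lambda} and \eqref{eq:G} give
$$\ka_3=\zeta(3)+\frac12\Lambda(2\vartheta_0)
+\frac14\sum_{j,k}m_jm_k\,\Lambda(\alpha_j+\alpha_k).$$
In case $\mathbf E$ this is $\zeta(3)+\frac32\Lambda(\pi)=-\frac54\zeta(3)$.
In case $\mathbf F$ it is
$$\zeta(3)+\tfrac12\Lambda(\tfrac{4\pi}3)+4\Lambda(\tfrac{2\pi}3)
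-4\Lambda(\tfrac\pi3)+\Lambda(0).$$
With $\sigma=\pi\sum_{n\ge1}n^{-2}\sin(n\pi/3)$, the distribution relations
give
$$\Lambda(\tfrac\pi3)=\tfrac23\zeta(3)+\tfrac13\sigma,\quad
\Lambda(\tfrac{2\pi}3)=-\tfrac89\zeta(3)+\tfrac49\sigma,\quad
\Lambda(\tfrac{4\pi}3)=-\tfrac89\zeta(3)-\tfrac89\sigma.$$
The terms in $\sigma$ cancel, and $\ka_3=-\frac{11}3\zeta(3)$. This completes
the proof of (ii).

\medskip
For (iii), we compare the coefficients of $s^4$ in \eqref{eq:refl}. Since
$\ka_1=0$, we get
\begin{equation}\label{eq:k4}
2\ka_4=\frac{\pi^4}{15}-\ka_2^2+b\,g(1)^2.
\end{equation}
By \eqref{eq:rec}, the numbers $y_n=b^ng(n+1)$ satisfy the recurrence of the
$u_n$ for $n\ge1$, and the limit $s\to0$ gives $y_1=\lambda y_0-1$. Thus
$y_n=g(1)u_n-v_n$, where $v_n$ is the solution with $v_0=0$ and $v_1=1$. In
our three cases $0<bc^2<1$, while $y_n=O((bc)^n)$ and $u_n$ has the order of
$c^{-n}/n$. Hence $g(1)=\lim v_n/u_n$. These Ap\'ery limits were computed by
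Zagier \cite{Za}. They are
$$\tfrac12L(2,\chi_{-3}),\qquad\tfrac12L(2,\chi_{-4}),\qquad
\tfrac58L(2,\chi_{-3})$$
for $\mathbf C$, $\mathbf E$, $\mathbf F$, respectively. Substituting them
into \eqref{eq:k4} gives the three values of $\ka_4$.
\end{proof}

\def\refname{Bibliography}
\end{document}
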